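\documentclass[12pt,leqno]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\I}{\mathcal I}
\newcommand{\w}{\omega}
\newcommand{\Ct}{\widetilde C}
\newcommand{\Zh}{\widehat Z}

\title{{\sc Intertwining and copositive polynomial approximation with arbitrarily many interpolatory constraints}\thanks{{\it AMS classification:} 41A05, 41A10, 41A25, 41A29. {\it Keywords and phrases:} onesided, intertwining and copositive approximation, Hermite interpolation, Beurling density, pointwise estimates.}}
\author{Claude}
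\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k,r\in\N$, and let $z_i=\cos\theta_i$, $0\le\theta_1\le\dots\le\theta_N\le\pi$, be nodes which may coalesce and may depend on $n$. For which nodes does every $f\in C^r[-1,1]$ admit a polynomial $P_n$ of degree $\le n$ such that
\begin{enumerate}[(i)]
\item $|f-P_n|\le C\rho_n^r\,\w_k(f^{(r)},\rho_n)$, where $\rho_n(x)=n^{-1}\sqrt{1-x^2}+n^{-2}$ and $C$ is independent of $f$ and $n$,
\item $P_n$ interpolates $f$ at the nodes in the Hermite sense, and
\item $(P_n(x)-f(x))\prod_i(x-z_i)\ge0$ on $[-1,1]$?
\end{enumerate}
We prove that this happens {\em if and only if} $n\ge\max\{N,k+r-1\}$ and, for some fixed $\delta>0$ and $m\in\N$ and all $i$,
\[
n(\theta_{i+r}-\theta_i)\ge\delta\qquad\text{and}\qquad n(\theta_{i+m}-\theta_i)\ge\pi m+\delta .
\]
When only the second inequality is assumed, we find the exact order of the best constant $C$. We also prove a direct theorem for positive and copositive approximation with a sharp bound on the density of the nodes. In particular, the constants in the theorems of Dzyubenko and Kopotun can be taken independent of the number of sign changes and interpolation points.
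\end{abstract}

\tableofcontents

\section{Introduction}

Dzyubenko and Kopotun \cite{DK} determined how many derivatives of a function can be interpolated at a given finite set by onesided, intertwining, positive or copositive polynomials without losing the classical rate of approximation. Their theorems apply once the degree exceeds an unspecified threshold depending on the minimal distance between the nodes, and their constants depend on the number of nodes.

This leaves a basic question open: for a given degree, how many nodes can be prescribed, and how close to each other may they be? We answer it completely for onesided and intertwining approximation, and we extend the direct part of the answer to the (co)positive case.

\subsection{Notation and statement of the problem}

Let $I:=[-1,1]$ and $C^r:=C^r(I)$. We write $\Pi_n$ for the real polynomials of degree $\le n$, $\|\cdot\|_J$ for the uniform norm on $J$, and $\w_k$ for the $k$-th modulus of smoothness on $I$. Given $n,k\in\N$, $r\in\N_0$ and $f\in C^r$, put
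\[
\rho(x):=\rho_n(x):=n^{-1}\sqrt{1-x^2}+n^{-2},\qquad
\Omega(x):=\Omega_f(x):=\rho^r(x)\,\w_k(f^{(r)},\rho(x)).
\]
By the Timan--Dzyadyk--Freud--Brudnyi theorem (see \cite{KLS}), for $n\ge k+r-1$ there is $P_0\in\Pi_n$ with
\begin{equation}\label{classical}
|f(x)-P_0(x)|\le c(k,r)\,\Omega(x),\qquad x\in I.
\end{equation}
The letter $c$ denotes positive constants, and $a\sim b$ means $c^{-1}b\le a\le cb$.

A {\em system of nodes} is a finite multiset $Z=\{\cos\theta_i\}_{i=1}^{|Z|}$ with $0\le\theta_1\le\dots\le\theta_{|Z|}\le\pi$. Nodes and zeros are always counted with multiplicity. Let $W_Z(x):=\prod_{z\in Z}(x-z)$. We write $P\in\I(f,Z)$ if $P^{(j)}(z)=f^{(j)}(z)$, $0\le j<\mu$, at each node $z$ of multiplicity $\mu$. The constraints that we study are
\begin{equation}\label{constraint}
P\in\I(f,Z)\qquad\text{and}\qquad (P-f)W_Z\ge0\ \text{ on } I.
\end{equation}
Thus $P-f$ changes sign at the interior nodes of odd multiplicity. This is {\em intertwining} approximation \cite{HKY}, and it is {\em onesided} approximation if there are no such nodes. Passing from $f$ to $-f$ reverses the inequality.

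Tying the sign changes to the parity of the multiplicities costs no generality. Indeed, if a prescribed multiplicity $\mu\le r$ has the wrong parity, then the sign condition forces $P^{(\mu)}(z)=f^{(\mu)}(z)$. Multiplicities larger than $r$ in \eqref{constraint} are impossible for general $f\in C^r$ by \cite[Lemmas 3.1 and 3.2]{DK}.

With $k$ and $r$ fixed, let $\Ct(Z,n)$ be the infimum of all $M\ge1$ such that, for each $f\in C^r$, some $P\in\Pi_n$ satisfies \eqref{constraint} and $|f-P|\le M\Omega_f$ on $I$. Define $C^+(Z,n)$ in the same way for nonnegative $f\in C^r$ and nonnegative $P\in\Pi_n\cap\I(f,Z)$. As usual, $\inf\emptyset=\infty$.

\subsection{An illustrative example}

Let $X_p$ be the set of zeros of the Chebyshev polynomial of degree $p$. In the first three questions we ask how large $n=n(p)$ must be for the constant in the estimate to stay bounded as $p\to\infty$.

\begin{enumerate}[\bf Q1.]
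\item $f\in C^2$, $P\ge f$, and $P=f$ on $X_p$.
\item $f\in C^1$, and $P-f$ changes sign at the points of $X_p$.
\item $f\in C$, $k=2$, $f\ge0$, $P\ge0$, and $P=f$ on $X_p$.
\item What is the best constant if $f\in C^r$ and $P-f$ changes sign at $0,h,\dots,(N-1)h$, where $N>r\ge1$ is fixed and $h\le1/n$?
\end{enumerate}
The results of Section~\ref{sec:main} give the following answers.
\begin{enumerate}[\bf {A}1.]
\item It is necessary and sufficient that $\liminf n/p>2$.
\item It is necessary and sufficient that $\liminf n/p>1$.
\item It is sufficient that $\liminf n/p>2$. Counting double zeros shows that $n\ge 2p-2$ is necessary.
\item It has the exact order $(nh)^{r-N}$ for all $n\ge\max\{N,k+r-1\}$.
\end{enumerate}

\subsection{Earlier work and summary of main results}

Without extra interpolation, pointwise intertwining and copositive estimates are due to Hu, Kopotun and Yu \cite{HKY} and Dzyubenko \cite{Dz}. Without sign constraints, pointwise estimates with Hermite interpolation are due to Kopotun, Leviatan and Shevchuk \cite{KLS}. In these papers, as in \cite{DK}, the constants depend on the number of prescribed points.

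Growing systems of nodes are well understood in unconstrained Lagrange interpolation. Erd\H{o}s, Kro\'o and Szabados \cite{EKS} characterized, by separation and density, the systems of $n$ simple nodes which allow interpolation of degree $(1+\varepsilon)n$, for every $\varepsilon>0$, with near best uniform error. The strict density inequality is the subject of Beurling's theorem on bounded functions of exponential type \cite{B}; see \cite{OS,Y} for related polynomial problems. Our criterion is a counterpart of these results with sign constraints, multiple and clustering nodes, and pointwise estimates.

\begin{center}
\begin{tabular}{|p{1.25in}|p{1.7in}|p{2.9in}|}\hline
 & {\bf In \cite{DK}} & {\bf In this paper}\\ \hline
Constant & depends on $k$, $r$ and the number of nodes & depends on $k$ and $r$ only (Corollary~\ref{corDK})\\ \hline
Onesided and intertwining & $n$ large in terms of the minimal distance & necessary and sufficient conditions; order of the best constant (Section~\ref{sec:int})\\ \hline
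Positive and copositive & $n$ large in terms of the minimal distance & every density below the critical one; converse results for positive approximation (Section~\ref{sec:cop})\\ \hline
\end{tabular}
\end{center}

Three of our tools are adapted from elsewhere. The completion of a sparse set by complex zeros goes back to Beurling \cite{B} (see also \cite{OCS2}). Obtaining a strict density inequality from a small displacement of the nodes and Jensen's formula follows \cite{B,OCS1}. Replacing a slowly varying weight by a polynomial is a device from \cite{MT}. In the low-order copositive cases we use the local lemmas of \cite{DK}.

\section{Main results}\label{sec:main}

For $\kappa>0$ and $L\in\N$, we write $Z\in\D_n(\kappa,L)$ if
\begin{equation}\label{density}
\#\{i:\theta_i\in J\}\le\kappa\,\frac{n|J|}{\pi}+L\qquad\text{for every closed interval }J\subset[0,\pi].
\end{equation}
This condition involves no separation. For example, every nonempty $Z$ belongs to $\D_n(1/2,|Z|)$ for all $n$.

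Let $h_1(x)\le h_2(x)\le\dots$ be the distances from $x$ to the nodes, and put
\[
w_Z(x):=\prod_{z\in Z}\min\Big\{1,\frac{|x-z|}{\rho(x)}\Big\},\qquad
\Gamma(Z,n):=\max_{x\in I}\prod_{j=r+1}^{|Z|}\max\Big\{1,\frac{\rho(x)}{h_j(x)}\Big\}.
\]
Empty products equal $1$. The quantity $\Gamma$ measures the crowding of more than $r$ nodes. It is finite if all multiplicities are $\le r$, and it does not increase when nodes are removed.

\subsection{Onesided and intertwining approximation}\label{sec:int}

In this subsection, $k,r\in\N$ and all nodes have multiplicity at most $r$.

\begin{theorem}[direct theorem]\label{thdirect}
Let $Z\in\D_n(\kappa,L)$ with $\kappa<1$, and let $n\ge\max\{|Z|,k+r-1\}$. For every $f\in C^r$ there are $P_+,P_-\in\Pi_n\cap\I(f,Z)$ such that $\pm(P_\pm-f)W_Z\ge0$ on $I$ and
\[
|f(x)-P_\pm(x)|\le c(k,r,\kappa,L)\,\Gamma(Z,n)\,w_Z(x)\,\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\qquad x\in I.
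\]
\end{theorem}

Both hypotheses, and the factor $\Gamma$, are necessary.

\begin{theorem}[converse theorem and the best constant]\label{thconverse}\leavevmode
\begin{enumerate}[\rm(i)]
\item If $\Ct(Z,n)<M$, then $n\ge\max\{|Z|,k+r-1\}$ and $Z\in\D_n(\kappa,L)$, where $\kappa<1$ and $L$ depend only on $k$, $r$ and $M$.
\item Under the hypotheses of Theorem~\ref{thdirect}, $\Ct(Z,n)\sim\Gamma(Z,n)$, with constants depending only on $k$, $r$, $\kappa$ and $L$.
\end{enumerate}
\end{theorem}

\begin{corollary}[criterion]\label{criterion}
The constants $\Ct(Z,n)$ are bounded on a family of pairs $(Z,n)$ if and only if there are $\delta>0$ and $m\in\N$ such that every pair in the family satisfies $n\ge\max\{|Z|,k+r-1\}$ and
\begin{equation}\label{gaps}
n(\theta_{i+r}-\theta_i)\ge\delta,\qquad n(\theta_{i+m}-\theta_i)\ge\pi m+\delta ,
\end{equation}
each inequality being required for all $i$ for which it makes sense.
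\end{corollary}

\subsection{Positive and copositive approximation}\label{sec:cop}

Now let $r\in\N_0$, and let $Y\subset(-1,1)$ be a finite, possibly empty, set. Denote by $\Delta^{(0)}(Y)$ the set of $g\in C(I)$ with $gW_Y\ge0$. Given a system of nodes $Z\supset Y$, define $\Zh$ by raising the multiplicities of interior nodes by one where necessary, so that they become odd on $Y$ and even off $Y$. Then $W_{\Zh}$ changes sign in $(-1,1)$ exactly at $Y$.

We call a node {\em regular} if its multiplicity in $\Zh$ is at most $r$. A node $z$ of multiplicity $\mu$ in $Z$ is {\em exceptional} in the following cases:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
(E1)&$r=0$&$k\le2$&$z\in I\setminus Y$&$\mu=1$\\ \hline
(E2)&$r=0$&$k\le3$&$z\in Y$&$\mu=1$\\ \hline
(E3)&$r=1$&$k\le3$&$z\in(-1,1)\setminus Y$&$\mu=1$\\ \hline
(E4)&$r=1$&$k\le2$&$z\in Y$&$\mu=2$\\ \hline
(E5)&$r=2$&$k\le3$&$z\in Y$&$\mu=2$\\ \hline
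\end{tabular}
\end{center}
Let $\Zh_{\rm reg}$ be the part of $\Zh$ formed by the regular nodes.

\begin{theorem}[copositive direct theorem]\label{thcop}
Let $\Zh\in\D_n(\kappa,L)$ with $\kappa<1$, and let $n\ge\max\{|\Zh|,k+r-1\}$. Suppose that each node is regular or exceptional, and that
\[
n|\arccos z-\arccos z'|\ge\delta>0
\]
whenever $z$ is exceptional and $z'\in Z\cup\{\pm1\}$, $z'\ne z$. Then for every $f\in C^r\cap\Delta^{(0)}(Y)$ there is $P\in\Pi_n\cap\Delta^{(0)}(Y)\cap\I(f,Z)$ with
\[
|f(x)-P(x)|\le c(k,r,\kappa,L,\delta)\,\Gamma(\Zh_{\rm reg},n)\,\rho_n^r(x)\,\w_k(f^{(r)},\rho_n(x)),\qquad x\in I.
\]
\end{theorem}

\begin{theorem}[converse results for positive approximation]\label{thpos}
Let $Y=\emptyset$.
\begin{enumerate}[\rm(i)]
\item Let $r\ge2$, and let all multiplicities be at most $r$ and even at interior nodes. Then Theorem~\ref{thconverse} and Corollary~\ref{criterion} hold with $C^+$ in place of $\Ct$.
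\item Let $r\ge0$, let all multiplicities in $Z$ be at most $r+1$, and suppose that each closed interval of length $1/n$ contains at most $L_0$ of the numbers $\arccos z$, $z\in\Zh$. If $C^+(Z,n)<M$, then $\Zh\in\D_n(\kappa,L)$ for every $\kappa>1$, with $L=L(k,r,M,L_0,\kappa)$.
\end{enumerate}
\end{theorem}

So, in Theorem~\ref{thcop}, the density has to be measured on $\Zh$ rather than on $Z$, and the critical value $1$ cannot be increased.

Theorems 2.1--2.4 of \cite{DK} concern $s$ sign changes $Y_s$ and $p$ further nodes $A_p$. Derivatives of orders up to $m_1$, $m_2$ and $m_3$ are interpolated on $A_p$, $Y_s$ and $\{\pm1\}$, respectively, and the error is at most $c(k,r,s,p)\Omega$.

\begin{corollary}\label{corDK}
Let $\vartheta$ be the least distance between distinct numbers $\arccos z$, $z\in Y_s\cup A_p\cup\{\pm1\}$. Theorems 2.1--2.4 of \cite{DK} hold for all $n\ge\max\{k+r-1,\,2\pi(r+2)/\vartheta\}$, with constants depending only on $k$ and $r$.
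\end{corollary}

\begin{remark}
We do not obtain a criterion in the copositive case, where a density restriction is not necessary for every configuration. For instance, if $Y=Z=X_s$ with $s\ge n$, then every $f\in\Delta^{(0)}(Y)$ satisfies $|f|\le c\,\w_1(f,\rho)$, so $P=0$ will do for $r=0$, $k=1$. For positive approximation with interior nodes of odd multiplicity, we leave the borderline density $\kappa=1$ open.
\end{remark}

\section{Negative results}

We begin with some facts that are used in all remaining sections. Put $d(x,y):=n|\arccos x-\arccos y|$. With $d=d(x,y)$,
\begin{equation}\label{metric}
\rho(y)\le(1+d)\rho(x),\qquad \tfrac1{10}\,d\min\{1,d\}\,\rho(x)\le|x-y|\le d(1+d)\rho(x).
\end{equation}
The first inequality is clear. The others follow, for $x=\cos\theta$ and $y=\cos t$, from $|x-y|=2\sin\frac{\theta+t}2\sin\frac{|\theta-t|}2$ and
\[
\max\Big\{\frac{\sin\theta}2,\ \sin\frac{|\theta-t|}2\Big\}\le\sin\frac{\theta+t}2\le\sin\theta+\frac{|\theta-t|}{2}.
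\]
In particular, $|x-y|\le\rho(x)$ implies $d\le10$ and $\rho(y)\sim\rho(x)$.

A positive continuous function $v$ on $I$ is {\em $(B,\beta)$-tempered} if $v(y)\le B(1+d(x,y))^\beta v(x)$ for all $x,y\in I$. Products and reciprocals of tempered functions are tempered. The functions $\rho$ and $1+d(\cdot,x_0)$ are $(1,1)$-tempered, and $\Omega_f$ is $(2^k,k+r)$-tempered unless $f\in\Pi_{k+r-1}$.

Dzyadyk's inequality \cite[Lemma 2.5]{KLS} says that, if $P\in\Pi_n$ and $|P(x)|\le(|x-x_0|+\rho(x))^m$ on $I$, then $|P'(x_0)|\le c(m)\rho^{m-1}(x_0)$. By \eqref{metric}, $(1+d(x,x_0))\rho(x_0)\le c(|x-x_0|+\rho(x))$. Applying the inequality at every $x_0$ and iterating, we get, for $(B,\beta)$-tempered $v$ and $a\in\N$,
\begin{equation}\label{dz}
P\in\Pi_{an},\quad |P|\le v\ \text{ on }I\quad\Longrightarrow\quad |P^{(j)}|\le c(j,a,B,\beta)\,v\rho^{-j}\ \text{ on }I .
\end{equation}
(For $a>1$, replace $n$ by $an$.)

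We call $Z$ {\em $L$-sparse} if each closed interval of $d$-length $\le1$ contains at most $L$ nodes. This is so if $Z\in\D_n(\kappa,L)$ with $\kappa<1$. Given $0<\eta\le1/L$, cut an $L$-sparse system at every gap of $d$-length $\ge\eta$, and call the pieces {\em $\eta$-clusters}. A cluster has at most $L$ nodes, since $L+1$ consecutive nodes of it would span a $d$-length less than $1$. Hence its $d$-diameter is less than $1$.

\begin{lemma}\label{lemsep}
If $Z$ is $L$-sparse and $n(\theta_{i+r}-\theta_i)\ge\delta$ for all $i$, then $\Gamma(Z,n)\le c(L,\delta)$. Conversely, if $h_{r+1}\ge\gamma\rho$ on $I$ (in particular, if $\Gamma(Z,n)\le1/\gamma$), then $n(\theta_{i+r}-\theta_i)\ge c(\gamma)$ for all $i$.
\end{lemma}

\begin{proof}
In the first case, among any $r+1$ nodes there is one with $d(x,z)\ge\delta/2$. By \eqref{metric}, each factor in the definition of $\Gamma$ is at most $c(\delta)$, and at most $c(L)$ factors exceed $1$. For the converse, apply the upper bound in \eqref{metric} at $x=\cos\theta_i$.
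\end{proof}

\subsection{Crowded nodes}

We treat intertwining and positive approximation together under the following hypothesis.
\begin{quote}
{\bf (H)} $k,r\in\N$, all multiplicities in $Z$ are at most $r$, and either $\Ct(Z,n)<M$, or $r\ge2$ and $C^+(Z,n)<M$.
\end{quote}
Fix $\phi\in C^\infty(\R)$ with $0\le\phi\le1$, $\phi=1$ on $[-1/2,1/2]$ and $\phi=0$ outside $(-1,1)$.

\begin{lemma}[test polynomials]\label{lemtest}
Assume {\rm(H)}. Then $n\ge\max\{|Z|,k+r-1\}$. If $x_0\in I$ and $0<h\le\min\{\rho(x_0),\dist(x_0,Z)\}$, then some $Q\in\Pi_n$ vanishes on $Z$ and satisfies
\[
|Q(x_0)|\ge h^r,\qquad |Q|\le c(k,r)M\rho^r\ \text{ on }I.
\]
\end{lemma}

\begin{proof}
The function $f=1+x^{k+r-1}$ has $\Omega_f=0$ and must be reproduced, so $n\ge k+r-1$. Let $b(x):=h^r\phi((x-x_0)/h)$. It vanishes to all orders on $Z$, and $|b|\le c\rho^r$, $|b^{(r)}|\le c$.

In the intertwining case, let $f:=b\sgn W_Z(x_0)$, and let $Q$ be its approximant. Then $\Omega_f\le c\rho^r$, and \eqref{constraint} gives $|Q(x_0)|\ge h^r$.

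In the positive case, put $q(x):=h^{r-2}(4(x-x_0)^2-h^2)$ and $f:=q+b$. Then $f\ge0$, and $|f^{(r)}|\le c$ because $r\ge2$. If $P\ge0$ is the approximant of $f$, then $Q:=P-q=(P-f)+b$ belongs to $\Pi_n$, vanishes on $Z$ and obeys the upper bound. Also, $Q(x_0)\ge-q(x_0)=h^r$.

In both cases $Q\ne0$, whence $n\ge|Z|$.
\end{proof}

\begin{lemma}[lower bound]\label{lemlower}
Assume {\rm(H)}. If $x_1\in I$, $r<m\le|Z|$ and $h_m(x_1)\le\rho(x_1)$, then
\[
\prod_{j=r+1}^m\frac{\rho(x_1)}{h_j(x_1)}\le c(k,r,m)M .
\]
Consequently, $Z$ is $L_0$-sparse with $L_0=L_0(k,r,M)$.
\end{lemma}

\begin{proof}
Write $h_j=h_j(x_1)$. The interval $I\cap(x_1-h_{r+1},x_1+h_{r+1})$ has length at least $h_{r+1}$ and contains at most $r$ nodes. So it contains a point $x_0$ with $\dist(x_0,Z)\ge h_{r+1}/(2r+2)$. Since $\rho(x_1)\le11\rho(x_0)$, Lemma~\ref{lemtest} applies with $h:=h_{r+1}/(22r+22)$.

The resulting polynomial $Q$ vanishes at the $m$ nodes nearest to $x_1$, and the $j$-th of them is within $2\max\{h_{r+1},h_j\}$ of $x_0$. The remainder formula for Hermite interpolation and \eqref{dz} give
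\[
h^r\le|Q(x_0)|\le cM\rho^{r-m}(x_1)\,h_{r+1}^r\prod_{j=r+1}^mh_j ,
\]
which is the required inequality. The case $m=r+1$ shows that $h_{r+1}\ge c\rho/M$ on $I$, and Lemma~\ref{lemsep} gives sparseness.
\end{proof}

\subsection{Dense nodes}

We use the variable $t=n\arccos x$, in which $Z$ becomes a multiset $\Lambda\subset[0,\pi n]$. To $P\in\Pi_n$ we associate the entire function $T(\zeta):=P(\cos(\zeta/n))$, and we let $\mathcal T$ be the space of these functions. Given $R\ge10$ and $\tau\in[4R,\pi n-4R]$, put
\[
E:=[\tau-\tfrac12,\tau+\tfrac12],\qquad\rho_\tau:=\rho(\cos(\tau/n)),\qquad
\|T\|_*:=\sup_{t\in\R}\frac{|T(t)|}{(1+|t-\tau|/R)^r}.
\]
{\em All constants $c$ in this subsection are independent of $R$, $\tau$ and $n$.}

\begin{lemma}\label{lemwindow}\leavevmode
\begin{enumerate}[\rm(a)]
\item For $T\in\mathcal T$ we have $|T(\zeta)|\le c(r)\|T\|_*e^{|{\rm Im}\,\zeta|}$ if $|\zeta-\tau|\le4R$, and $|T^{(j)}(t)|\le c(r,j)\|T\|_*$ if $t$ is real and $|t-\tau|\le3R$.
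\item If $|P|\le(\rho/\rho_\tau)^r$ on $I$, then $\|T\|_*\le1$.
\item Let $F\in C^\infty(\R)$ be supported in $[\tau-2R,\tau+2R]$, and let $f(x):=F(n\arccos x)$. Then $\rho\sim\rho_\tau$ on the support of $f$, and
\[
\|f^{(j)}\|_I\le c(j)\rho_\tau^{-j}\max_{1\le i\le j}\|F^{(i)}\|_\R,\qquad j\ge1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $e^{i\zeta}T(\zeta)(1-i(\zeta-\tau)/R)^{-r}$ is bounded and analytic in the upper half-plane, and its modulus on $\R$ is at most $2^{r/2}\|T\|_*$. The maximum principle and symmetry give the first estimate. Cauchy's formula gives the second.

(b) We have $\rho_\tau\ge R/n^2$, so $\rho(\cos(t/n))\le\rho_\tau+|t-\tau|/n^2\le\rho_\tau(1+|t-\tau|/R)$.

(c) If $x=\cos\theta$ is in the support of $f$, then $n\sin\theta\ge1$ and $\sin\theta\sim\sin(\tau/n)\sim n\rho_\tau$. Hence $|(n\arccos x)^{(i)}|\le cn\sin^{1-2i}\theta\le c\rho_\tau^{-i}$, and the chain rule applies.
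\end{proof}

\begin{lemma}\label{lemjensen}
Let $1\le g\le R$, and let $T\in\mathcal T$ satisfy $\|T\|_*\le K$ and $\|T\|_{[\tau-g,\tau+g]}\ge1/2$. Then
\[
\int_E\ \sum_{T(\zeta)=0}\log^+\frac R{|\zeta-t|}\,dt\le\frac{2R}\pi+c(r,K,g).
\]
\end{lemma}

\begin{proof}
By Jensen's formula and Lemma~\ref{lemwindow}(a), the integrand is at most $2R/\pi+c-\log|T(t)|$. Next, $T(\tau+\cdot)$ is bounded by $c(r,K,g)$ in the disc $|\zeta|<2g$. The analytic functions in this disc with that bound and with norm at least $1/2$ on $[-g,g]$ form a compact family which does not contain $0$. On this family, the integral of the logarithm of the modulus over $[-1/2,1/2]$ is finite and continuous: the zeros near this interval converge by Hurwitz's theorem, and can be factored out. Thus $\int_E\log|T|\ge-c$.
\end{proof}

\begin{lemma}\label{lemcount}
Let $Z$ be $L_0$-sparse, and let $\Psi\ge0$ be supported in $[-R,R]$, with $0<\int\Psi<\infty$. If
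\[
\int_E\sum_{\lambda\in\Lambda}\Psi(\lambda-t)\,dt\le\frac\kappa\pi\int\Psi\qquad\text{for all }\tau\in[4R,\pi n-4R],
\]
then $Z\in\D_n(\kappa,L)$ with $L=L(R,L_0,\kappa)$.
\end{lemma}

\begin{proof}
Let $[a,b]\subset[6R,\pi n-6R]$. Cover $[a-R,b+R]$ by at most $b-a+2R+1$ intervals $E$ and add the inequalities. This gives $\#(\Lambda\cap[a,b])\le\kappa(b-a+2R+1)/\pi$. At most $2L_0(6R+1)$ points of $\Lambda$ lie outside $[6R,\pi n-6R]$.
\end{proof}

\begin{lemma}[strict density inequality]\label{lemstrict}
Assume {\rm(H)}. Then $Z\in\D_n(\kappa,L)$, where $\kappa<1$ and $L$ depend only on $k$, $r$ and $M$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $k$, $r$ and $M$. By Lemma~\ref{lemlower}, $Z$ is $L_0$-sparse. Put $\eta:=1/L_0$, fix $R$ and $\tau$, and consider those $\eta$-clusters $V=\{\lambda_1,\dots,\lambda_{|V|}\}$ of $\Lambda$ which meet $[\tau-R-1,\tau+R+1]$. Let
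\[
\mathcal DT:=\big([\lambda_1,\dots,\lambda_j;T]\big)_{V,\ 1\le j\le|V|}
\]
be the vector of all their Newton divided differences. We equip such vectors with the maximum norm.

\medskip\noindent{\bf Step 1: a function vanishing on $\Lambda$.}
Some $t_1\in E$ has distance at least $1/(2L_0+2)$ from $\Lambda$. By \eqref{metric}, Lemma~\ref{lemtest} applies at $\cos(t_1/n)$ with some $h\sim\rho_\tau$. Dividing $Q$ by $h^r$ and using Lemma~\ref{lemwindow}(b), we obtain $T_0\in\mathcal T$ with
\[
\mathcal DT_0=0,\qquad|T_0(t_1)|\ge1,\qquad\|T_0\|_*\le c .
\]

\noindent{\bf Step 2: every equation $\mathcal DT=a$ has a solution with $\|T\|_*\le c\|a\|$.}
Let $\|a\|=1$. For each $V$, multiply the Newton polynomial having the prescribed divided differences by a smooth cutoff which equals $1$ near the convex hull of $V$ and is supported in its $\eta/3$-neighborhood. The supports are disjoint, and the cutoffs can be chosen with derivatives bounded in terms of $\eta$. The sum $F$ of these products satisfies $\mathcal DF=a$ and $|F^{(j)}|\le c$ for $0\le j\le r$.

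By Lemma~\ref{lemwindow}(c), the function $f(x):=F(n\arccos x)$ satisfies $|f|+\Omega_f\le c(\rho/\rho_\tau)^r$. By (H) there is $P\in\Pi_n\cap\I(f,Z)$ with $|f-P|\le M\Omega_f$. (In the positive case, add a constant to $f$ and subtract it afterwards.) The corresponding $T$ is the required solution, by Lemma~\ref{lemwindow}(b).

\medskip\noindent{\bf Step 3: moving the nodes.}
Let $0<\xi\le\eta/3$. Translate by $\xi$ towards $\tau$ each of our clusters whose distance from $\tau$ is at least $2$, and leave the others in place. The clusters remain disjoint. Let $\mathcal D'$ be the analog of $\mathcal D$ for the new clusters. By Lemma~\ref{lemwindow}(a),
\[
\|\mathcal D'T-\mathcal DT\|\le c\,\xi\|T\|_*,\qquad T\in\mathcal T.
\]
If $\xi$ is small, the solution from Step 2 therefore satisfies $\|\mathcal D'T-a\|\le\|a\|/2$. By iteration, $\mathcal D'T=a$ also has a solution with $\|T\|_*\le c\|a\|$.

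In particular, there is $T_1$ with $\mathcal D'T_1=\mathcal D'T_0$ and $\|T_1\|_*\le c\,\xi$. Fix $\xi=\xi(k,r,M)$ so small that also $|T_1(t_1)|\le1/2$. Then $T:=T_0-T_1$ vanishes on the new clusters, $|T(t_1)|\ge1/2$ and $\|T\|_*\le c$.

\medskip\noindent{\bf Step 4: counting.}
Let $t\in E$. No node has moved away from $t$, and each node with $4\le|\lambda-t|\le R$ has come closer by $\xi$. Since $\log\frac R{u-\xi}\ge\log\frac Ru+\frac\xi u$, Lemma~\ref{lemjensen} gives
\[
\int_E\sum_{\lambda\in\Lambda}\Psi(\lambda-t)\,dt\le\frac{2R}\pi+c_1,\qquad\text{where}\quad
\Psi(u):=\log^+\frac R{|u|}+\frac\xi{|u|}\mathbf 1_{\{4\le|u|\le R\}} .
\]
Here $\int\Psi=2R+2\xi\log(R/4)$. Neither $\xi$ nor $c_1$ depends on $R$, so we can fix $R$ with $2\xi\log(R/4)>\pi c_1$. Lemma~\ref{lemcount} then applies with some $\kappa<1$.
\end{proof}

\begin{lemma}[positive approximation, arbitrary parity]\label{lemweak}
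Part {\rm(ii)} of Theorem~\ref{thpos} holds.
\end{lemma}

\begin{proof}
Let $\Lambda$ now correspond to $\Zh$, and let $1\le g\le R$, where $g$ will be chosen shortly. If some $\lambda_0\in\Lambda$ satisfies $|\lambda_0-\tau|\le g$, put $F(t):=\phi(t-\lambda_0)$. Otherwise, put $F(t):=\phi((t-\tau)/g)$. Let $P\ge0$ be the approximant of $f(x):=F(n\arccos x)$. By Lemma~\ref{lemwindow}, $\|T\|_*\le c$.

In the first case, $T(\lambda_0)=1$. In the second,
\[
|T(\tau)-1|\le cM\rho_\tau^{r+1}\|f^{(r+1)}\|_I\le cM/g\le1/2
\]
if $g=g(k,r,M)$ is large enough. Since $P\ge0$, its interior zeros have even multiplicity, and so $T$ vanishes at all but at most $2L_0$ points of $\Lambda$. Each omitted point contributes at most $c\log R$ to the integral below. Hence Lemma~\ref{lemjensen} gives
\[
\int_E\sum_{\lambda\in\Lambda}\log^+\frac R{|\lambda-t|}\,dt\le\frac{2R}\pi+c\log R .
\]
Given $\kappa>1$, take $R$ large and apply Lemma~\ref{lemcount} with $\Psi(u)=\log^+(R/|u|)$.
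\end{proof}

\section{Local approximation with interpolatory constraints}\label{sec:local}

Let $Z$ be $L$-sparse, let $0<\eta\le1/L$, and let $V_\nu$ be the $\eta$-clusters of $Z$. Denote by $J_\nu$ the set of points of $I$ within $d$-distance $\eta/3$ of the convex hull of $V_\nu$. These intervals are disjoint. Choose $x_\nu\in V_\nu$ and put $\rho_\nu:=\rho(x_\nu)$, $\Omega_\nu:=\Omega(x_\nu)$. Constants in this section depend on $k$, $r$, $L$ and $\eta$.

By \eqref{metric}, $|J_\nu|\sim\rho_\nu$, and $\rho\sim\rho_\nu$, $\Omega\sim\Omega_\nu$ on $J_\nu$. At most $c$ factors of $w_Z(x)$ differ from $1$, and so
\begin{equation}\label{wlocal}
w_{Z\setminus V_\nu}\sim1\ \text{ and }\ w_Z\sim\rho_\nu^{-|V_\nu|}|W_{V_\nu}|\ \text{ on }J_\nu,\qquad
w_Z\sim1\ \text{ on }I\setminus\textstyle\bigcup_\nu J_\nu .
\end{equation}
Whitney's inequality for $f^{(r)}$, integrated $r$ times, provides for each closed interval $J\subset I$ a polynomial $p_J\in\Pi_{k+r-1}$ with
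\begin{equation}\label{whitney}
\|f^{(j)}-p_J^{(j)}\|_J\le c|J|^{r-j}\w_k(f^{(r)},|J|),\qquad0\le j\le r .
\end{equation}

\begin{lemma}[regular clusters]\label{lemreg}
If all multiplicities in $V_\nu$ are at most $r$, then there is $p_\nu\in\Pi_{k+r+L}\cap\I(f,V_\nu)$ such that $|f-p_\nu|\le c\,\Gamma(V_\nu,n)\,\Omega\,w_Z$ on $J_\nu$.
\end{lemma}

\begin{proof}
Let $m:=|V_\nu|$ and $g:=f-p_{J_\nu}$. Define $p_\nu$ as the sum of $p_{J_\nu}$ and the Hermite interpolant of $g$ on $V_\nu$. For $x\in J_\nu\setminus V_\nu$ we have
\[
f(x)-p_\nu(x)=[t_0,\dots,t_m;g]\,W_{V_\nu}(x),
\]
where $t_0\le\dots\le t_m$ are the points of $V_\nu\cup\{x\}$. By \eqref{wlocal}, it suffices to bound this divided difference by $c\,\Gamma(V_\nu,n)\Omega_\nu\rho_\nu^{-m}$. For $m\le r$ this follows from \eqref{whitney}.

For $m>r$, apply the recurrence for divided differences until order $r$ is reached. This gives $2^{m-r}$ terms of the form
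\[
\pm\frac{[t_a,\dots,t_{a+r};g]}{\ell_{r+1}\cdots\ell_m},
\]
where $\ell_j$ is the length of an interval containing $j+1$ of the points $t_i$, including $t_a$. Such an interval contains at least $j$ nodes of $V_\nu$, so $\ell_j$ is at least the distance from $t_a$ to its $j$-th nearest node of $V_\nu$. Therefore $(\ell_{r+1}\cdots\ell_m)^{-1}\le\Gamma(V_\nu,n)\rho^{r-m}(t_a)$. By \eqref{whitney}, the numerator is at most $c\,\Omega_\nu\rho_\nu^{-r}$ in absolute value.
\end{proof}

\begin{lemma}[exceptional nodes, see \cite{DK}]\label{lemexc}
Let $z$ be an exceptional node of multiplicity $\mu$, and let $f\in C^r\cap\Delta^{(0)}(Y)$. Let $J\subset I$ be a closed interval which contains no point of $Y\setminus\{z\}$ and has $z$ as its midpoint, or as an endpoint if $z=\pm1$. Then there is $p\in\Pi_4$ such that $pW_Y\ge0$ on $J$, $p^{(j)}(z)=f^{(j)}(z)$ for $0\le j<\mu$, and
\[
\|f-p\|_J\le c|J|^r\w_k(f^{(r)},|J|).
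\]
\end{lemma}

\begin{proof}
It is enough to consider the largest $k$ in each case. Cases (E1), (E3), (E4) and (E5) are, respectively, Lemmas 4.3, 4.5, 4.7 and 4.8 of \cite{DK}, applied to $f$ or $-f$. In case (E2), let $p\in\Pi_2$ interpolate $f$ at $z$ and at the endpoints of $J$. The linear function $p(x)/(x-z)$ has the required sign at both endpoints, hence on $J$. The estimate follows from Whitney's inequality.
\end{proof}

\section{Polynomial approximation with interpolatory constraints}

\subsection{Polynomials with prescribed zeros and prescribed size}

The first lemma is essentially known (cf.\ \cite{MT}).

\begin{lemma}\label{lemweight}
If $v$ is $(B,\beta)$-tempered and $0<\gamma<1$, then there is a polynomial $Q$ of degree $\le\gamma n$ with $Q\sim v$ on $I$. The constants depend only on $B$, $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $\ell:=\lceil\beta/2\rceil+1$ and $m:=\lfloor\gamma n/\ell\rfloor+1$, and put
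\[
K(t):=\Big(\frac{\sin(mt/2)}{m\sin(t/2)}\Big)^{2\ell},\qquad Q(\cos\theta):=n\int_{-\pi}^\pi v(\cos(\theta-t))K(t)\,dt .
\]
Then $\deg Q\le\ell(m-1)\le\gamma n$. We have $K(t)\ge c$ for $|t|\le1/n$, and $0\le K(t)\le c(1+n|t|)^{-\beta-2}$ for $|t|\le\pi$. Both $v(\cos(\theta-t))/v(\cos\theta)$ and its reciprocal are at most $B(1+n|t|)^\beta$, and the claim follows.
\end{proof}

The next lemma is what removes the dependence on the number of nodes.

\begin{lemma}[multiplier]\label{lemmult}
Let $Z\in\D_n(\kappa,L)$ with $\kappa<1$, and let $v$ be $(B,\beta)$-tempered. Then there is a polynomial $G$, positive on $I$, such that $H:=W_ZG$ satisfies
\[
\deg H\le\max\{|Z|,\,n-L\}\qquad\text{and}\qquad|H|\sim v\,w_Z\ \text{ on }I .
\]
The constants depend only on $\kappa$, $L$, $B$ and $\beta$.
\end{lemma}

\begin{proof}
If $n<4L/(1-\kappa)$, then $n$ and $|Z|$ are bounded and we take $G:=v(0)$. Suppose that $n\ge4L/(1-\kappa)$.

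\medskip\noindent{\bf Step 1: completing the nodes.}
Put $a:=\kappa n/\pi$ and, for $0\le t\le\pi$,
\[
g(t):=at-\#\{i:\theta_i\le t\},\qquad g^*(t):=\max\Big\{0,\ \sup_{0\le u\le t}g(u)\Big\}.
\]
The function $g^*$ is continuous and nondecreasing, and $g^*(0)=0$. By \eqref{density}, $0\le g^*-g\le L$. For $1\le j\le g^*(\pi)/2$, let $t_j$ be the first point at which $g^*=2j$.

Let $\sigma$ be the measure with unit masses at the $\theta_i$ and masses $2$ at the $t_j$. Then $\sigma([0,t])-at=2\lfloor g^*(t)/2\rfloor-g(t)$, so
\begin{equation}\label{discr}
-2\le\sigma([0,t])-at\le L,\qquad0\le t\le\pi .
\end{equation}
With $b:=1+n^{-2}$ and $x=\cos\theta$, define
\[
D(x,t):=(b-\cos(\theta-t))(b-\cos(\theta+t))=x^2-2bx\cos t+b^2-\sin^2t .
\]
This quadratic in $x$ is positive on $I$. The polynomial $H_0(x):=W_Z(x)\prod_jD(x,t_j)$ has degree $\sigma([0,\pi])\le\kappa n+L$, and $|H_0|=\widetilde w\,e^u$, where
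\[
\widetilde w(x):=\prod_i\frac{|x-\cos\theta_i|}{\sqrt{D(x,\theta_i)}},\qquad u(x):=\frac12\int\log D(x,t)\,d\sigma(t).
\]

\noindent{\bf Step 2: $\widetilde w\sim w_Z$.}
Let $z=\cos t$, $d=d(x,z)$ and $A_\pm:=1-\cos(\theta\pm t)$. Then $A_+A_-=(x-z)^2$, $A_+\ge A_-\ge2d^2/(\pi n)^2$, and
\begin{align*}
D(x,t)&=(n^{-2}+A_+)(n^{-2}+A_-)\\
&=(x-z)^2+n^{-2}\big((x-z)^2+(1-x^2)+(1-z^2)\big)+n^{-4}.
\end{align*}
If $d\le10$, then $D(x,t)\sim\rho^2(x)$, so the factors of $\widetilde w$ and $w_Z$ corresponding to $z$ are comparable. There are at most $c$ such nodes. If $d>10$, then the factor of $w_Z$ equals $1$, while
\[
1\le\frac{\sqrt{D(x,t)}}{|x-z|}\le1+\frac{\pi^2}{2d^2}.
\]
Since $Z$ is $L$-sparse, the sum of $d^{-2}$ over these nodes is at most $c$. Hence $\widetilde w\sim w_Z$.

\medskip\noindent{\bf Step 3: $e^u$ is tempered.}
Let $x=\cos\theta$ and $y=\cos\theta'$ be distinct, and put
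\[
\varphi(t):=\frac12\log\frac{b-\cos(t-\theta)}{b-\cos(t-\theta')},\qquad\Phi(t):=\varphi(t)+\varphi(-t).
\]
Then $u(x)-u(y)=\int\Phi\,d\sigma$ and $\int_0^\pi\Phi=\int_{-\pi}^\pi\varphi=0$. The function $\sqrt{b-\cos t}$ is $1$-Lipschitz and at least $1/n$, so $\|\varphi\|_\R\le\log(1+d(x,y))$.

Up to a constant factor, the numerator of $\varphi'$ is
\[
b\sin(t-\theta)-b\sin(t-\theta')+\sin(\theta-\theta'),
\]
which has at most two zeros in a period. Hence $\int_0^\pi|\Phi'|\le\int_{-\pi}^\pi|\varphi'|\le4\|\varphi\|_\R$. Integrating by parts against $d\sigma-a\,dt$ and using \eqref{discr}, we get
\[
|u(x)-u(y)|\le(L+2)\Big(|\Phi(\pi)|+\int_0^\pi|\Phi'|\Big)\le6(L+2)\log(1+d(x,y)).
\]

\noindent{\bf Step 4.}
By Step 3 and Lemma~\ref{lemweight}, there is a polynomial $Q\sim ve^{-u}$ of degree $\le(1-\kappa)n/2$. Then $H:=H_0Q$ satisfies $|H|\sim vw_Z$ and $\deg H\le(1+\kappa)n/2+L\le n-L$.
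\end{proof}

\subsection{Global construction}

We keep the notation of Section~\ref{sec:local}.

\begin{lemma}[from local to global]\label{lemglue}
Let $Z\in\D_n(\kappa,L)$ with $\kappa<1$, let $n\ge\max\{|Z|,k+r-1\}$, and let $f\in C^r\setminus\Pi_{k+r-1}$, $r\ge0$. Suppose that $A\ge1$ and that polynomials $p_\nu\in\Pi_{k+r+L+4}$ satisfy $\|f-p_\nu\|_{J_\nu}\le A\Omega_\nu$. Put $S:=p_\nu$ on $J_\nu$, and $S:=f$ elsewhere. Then there are $P_\pm\in\Pi_n$ such that $P_\pm-p_\nu$ vanishes on $V_\nu$ for each $\nu$, and
\begin{equation}\label{glue}
A\,\Omega\,w_Z\le\pm(P_\pm-S)\sgn W_Z\le c(k,r,\kappa,L,\eta)\,A\,\Omega\,w_Z\quad\text{on }I .
\end{equation}
\end{lemma}

\begin{proof}
Put $d_\nu(x):=1+d(x,x_\nu)$.

\medskip\noindent{\bf Step 1: derivative estimates.}
Given $x\in I$, let $J$ be the smallest interval containing $x$ and $J_\nu$. By \eqref{metric}, $a:=|J|/|J_\nu|\le c\,d_\nu^2(x)$. By \eqref{whitney}, $\|f-p_J\|_J\le ca^{k+r}\Omega_\nu$, and so $\|p_\nu-p_J\|_{J_\nu}\le cAa^{k+r}\Omega_\nu$. Also,
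\[
\|p_\nu-p_J\|_J\le ca^{k+r+L+4}\|p_\nu-p_J\|_{J_\nu}.
\]
Thus $|f-p_\nu|\le cA\Omega_\nu d_\nu^\beta$ on $I$, with $\beta=\beta(k,r,L)$. Since $\Omega$ is tempered, \eqref{dz} shows that every $P\in\Pi_n$ with $|f-P|\le cA\Omega$ satisfies
\begin{equation}\label{deriv}
\|(P-p_\nu)^{(j)}\|_{J_\nu}\le cA\Omega_\nu\rho_\nu^{-j},\qquad0\le j\le L .
\end{equation}
This applies in particular to the polynomial $P_0$ from \eqref{classical}.

\medskip\noindent{\bf Step 2: interpolation.}
Lemma~\ref{lemmult}, applied to $Z\setminus V_\nu$, gives a polynomial $H_\nu$ which vanishes on $Z\setminus V_\nu$ and satisfies
\[
\deg H_\nu\le n-|V_\nu|,\qquad|H_\nu|\sim\Omega\,d_\nu^{-2L-2}\,w_{Z\setminus V_\nu}.
\]
On $J_\nu$ we have $|H_\nu|\sim\Omega_\nu$ by \eqref{wlocal}, and $|H_\nu^{(j)}|\le c\,\Omega_\nu\rho_\nu^{-j}$ by \eqref{dz}. Together with \eqref{deriv}, this shows that $g_\nu:=(p_\nu-P_0)/H_\nu$ satisfies $\|g_\nu^{(j)}\|_{J_\nu}\le cA\rho_\nu^{-j}$ for $0\le j\le L$.

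Let $q_\nu$ be the Hermite interpolant of $g_\nu$ on $V_\nu$, of degree less than $|V_\nu|$. By Newton's formula and \eqref{metric}, $|q_\nu|\le cAd_\nu^{2L}$ on $I$. Define
\[
P:=P_0+\sum_\nu H_\nu q_\nu\in\Pi_n .
\]
Then $P-p_\nu=H_\nu(q_\nu-g_\nu)+\sum_{\nu'\ne\nu}H_{\nu'}q_{\nu'}$ vanishes on $V_\nu$. Since $Z$ is $L$-sparse,
\[
|f-P|\le c\,\Omega+cA\Omega\sum_\nu d_\nu^{-2}\le cA\Omega .
\]

\noindent{\bf Step 3: signs.}
By \eqref{deriv} with $j=|V_\nu|$ and the remainder formula,
\[
|P-p_\nu|\le cA\Omega_\nu\rho_\nu^{-|V_\nu|}|W_{V_\nu}|\quad\text{on }J_\nu .
\]
In view of \eqref{wlocal}, $|P-S|\le c_1A\Omega w_Z$ on all of $I$. Take $H$ from Lemma~\ref{lemmult} with $v=\Omega$, normalized so that $\Omega w_Z\le|H|\le c\,\Omega w_Z$. Then $\sgn H=\sgn W_Z$, and $P_\pm:=P\pm(c_1+1)AH$ have all the required properties.
\end{proof}

\section{Proofs of the main results}

In the two direct theorems we may assume that $f\notin\Pi_{k+r-1}$, since otherwise $f$ is its own approximant.

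\begin{proof}[Proof of Theorem~\ref{thdirect}]
Take $\eta=1/L$ and the polynomials $p_\nu$ from Lemma~\ref{lemreg}. For $A=c\,\Gamma(Z,n)$ with $c$ large enough, Lemma~\ref{lemglue} applies and $|f-S|\le A\Omega w_Z$ on $I$. Now \eqref{glue} gives both the signs of $P_\pm-f$ and the estimate. The polynomials $P_\pm$ interpolate $p_\nu$, and hence $f$, on each $V_\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thconverse}]
Part (i) is contained in Lemmas~\ref{lemtest} and \ref{lemstrict}. The upper bound in (ii) is Theorem~\ref{thdirect}. For the lower bound we may assume that $\Gamma(Z,n)>1$. Apply Lemma~\ref{lemlower} at a point $x_1$ where the maximum defining $\Gamma$ is attained, with $m\le c(L)$ equal to the number of nodes within $\rho(x_1)$ of $x_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
If $Z\in\D_n(\kappa,L)$ with $\kappa<1$, then $n(\theta_{i+m}-\theta_i)\ge\pi(m+1-L)/\kappa\ge\pi m+1$ for some $m=m(\kappa,L)$. Conversely, the second inequality in \eqref{gaps} implies that $Z\in\D_n(\pi m/(\pi m+\delta),m)$. For such systems, Lemma~\ref{lemsep} shows that the first inequality in \eqref{gaps} is equivalent to the boundedness of $\Gamma$. It remains to use Theorem~\ref{thconverse}.
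\end{proof}

\begin{proof}[Proof of Theorem~\ref{thcop}]
We may assume that $\delta\le1$. Put $\eta:=\min\{1/L,\delta^2/20\}$ and split $\Zh$ into $\eta$-clusters. Each cluster consists either of regular nodes, or of the copies of one exceptional node $z$.

In the first case we take $p_\nu$ from Lemma~\ref{lemreg}. In the second we take it from Lemma~\ref{lemexc}, with $J:=I\cap[z-h,z+h]$ and $h:=\delta^2\rho(z)/20$. By \eqref{metric}, all other nodes and endpoints of $I$ are at distance at least $2h$ from $z$, and $J_\nu\subset J$.

Apply Lemma~\ref{lemglue} to $\Zh$, with $A=c\,\Gamma(\Zh_{\rm reg},n)$ and $c$ large enough. Choose the sign $\epsilon$ for which $\epsilon W_{\Zh}W_Y\ge0$ on $I$, and put $P:=P_\epsilon$. By \eqref{glue}, $PW_Y\ge p_\nu W_Y\ge0$ on the exceptional intervals $J_\nu$. Elsewhere $|f-S|\le A\Omega w_{\Zh}$, and so $PW_Y\ge fW_Y\ge0$. The interpolation conditions and the estimate follow from those for the $p_\nu$ and from \eqref{glue}.
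\end{proof}

\begin{proof}[Proof of Theorem~\ref{thpos}]
In (i), $W_Z$ does not change sign on $I$. Applying \eqref{constraint} to $f$ or $-f$, we get $P\ge f$, and so $C^+(Z,n)\le\Ct(Z,n)$. This gives the upper bounds. All lower bounds were proved under (H), which covers $C^+$. Part (ii) is Lemma~\ref{lemweak}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corDK}]
Let $Z$ consist of $A_p\cap(-1,1)$, $Y_s$ and $\{\pm1\}$, with multiplicities $m_1+1$, $m_2+1$ and $m_3+1$. Note that $m_3\ge m_1$ throughout \cite{DK}.

In Theorems 2.1 and 2.2 of \cite{DK}, all these multiplicities are at most $r$, $m_1+1$ is even and $m_2+1$ is odd. So $\Zh=Z$ and all nodes are regular. Theorems 2.3 and 2.4 there add the cases
\[
(r,k,m_1,m_2,m_3)=(0,2,0,0,0),\ (1,3,0,0,0),\ (1,2,0,1,0),\ (2,3,1,1,1),
\]
in which each node is regular or exceptional.

In all cases the multiplicities in $\Zh$ are at most $r+2$. Hence an interval $J\subset[0,\pi]$ contains at most $(r+2)(|J|/\vartheta+1)$ of the numbers $\arccos z$, $z\in\Zh$. For $n\ge2\pi(r+2)/\vartheta$ this gives $\Zh\in\D_n(1/2,r+2)$ and $|\Zh|\le n$. Distinct nodes are at $d$-distance greater than $1$, so $\Gamma(\Zh_{\rm reg},n)\le c(r)$ by Lemma~\ref{lemsep}. Now apply Theorem~\ref{thdirect}, or Theorem~\ref{thcop} with $\delta=1$.
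\end{proof}

\end{document}
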